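\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\W}{\mathbf W_{q,t}(\g)}
\newcommand{\bA}{\mathbf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Res}{Res}

\title[A parity argument for fundamental fields]{A parity argument for the fundamental fields of deformed $W$-algebras}
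\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 17B69}

\begin{document}

\begin{abstract}
Assakaf proved that an algorithm of Frenkel--Mukhin type yields a field of the deformed $W$-algebra $\W$ whenever it terminates without failure. He deduced new cases of a conjecture of Frenkel and Reshetikhin, including all nodes in types $B_\ell$ and $C_\ell$. We give short proofs of both theorems. The rank-two case analysis behind the first theorem is replaced by a count modulo $2$, which is the same in every type. The second theorem is reduced to exhibiting a finite set of monomials with a simple local property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Background}
Frenkel and Reshetikhin \cite{FR1} attached to each simple Lie algebra $\g$ a deformed $W$-algebra $\W$, extending the type $A$ constructions of \cite{AKOS,FF}. Its fields are the combinations of vertex operators $Y_i(za)^{\pm1}$ that commute with two families of screening operators, $S_i^+$ and $S_i^-$. They led to the theory of $q$-characters \cite{FR2,FM}, and they reappear in gauge theory as $qq$-characters \cite{N,KP}. The following is proposed in \cite{FR1}.

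\begin{conjA}
For every node $i$, some field of $\W$ is the sum of $Y_i(z)$ and of terms
\[
c(q,t)\,\no{Y_i(z)A_{i_1}(za_1)^{-1}\cdots A_{i_k}(za_k)^{-1}},\qquad a_1,\dots,a_k\in q^\Z t^\Z,
\]
such that each $c(q,1)$ is a positive integer, and the weights of all the terms, with multiplicities $c(q,1)$, form the character of the fundamental $U_q(\widehat\g)$-module $V_{\omega_i}$.
\end{conjA}

Type $A$ is covered by \cite{AKOS,FF}, the first node of the classical types by \cite{FR1}, and rank two by \cite{BP}.

\subsubsection*{The theorems of Assakaf}
Building on \cite{FM,FJM1,K}, Assakaf \cite{A} considers an algorithm that starts from a dominant monomial and multiplies it repeatedly by variables $A_i(za)^{-1}$. It \emph{works} if it stops after finitely many steps and meets only generic regular monomials; see Section~\ref{ss:alg}. His two main results \cite[Theorems 1 and 4]{A} are as follows.

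\begin{thmA}[Theorem~\ref{th:A}]
The coefficients given by the algorithm are well defined and invertible. When the algorithm works, its output lies in $\W$.
\end{thmA}

\begin{thmB}[Theorem~\ref{th:B}]
Conjecture A is true for the following nodes, numbered as in \cite{A}:
\[
\begin{array}{c|c|c|c|c}
A_\ell,\ B_\ell,\ C_\ell,\ G_2&D_\ell&E_6&E_7&F_4\\\hline
\text{all}&1,\ \ell-1,\ \ell&1,\ 5&6&1,\ 4
\end{array}
\]
\end{thmB}

We know of no earlier proofs other than those of \cite{A}. Zeitlin \cite{Z} has since realized the fundamental $q$-characters of all types through a Miura transformation, which corresponds to the specialization $t=1$.

\subsubsection*{A shorter route}
The difficult point in Theorem A is that the set of monomials produced is also stable under \emph{backward} steps \cite[Lemma 4]{A}. In \cite{A} this is shown by rearranging long sequences of steps, separately for $A_2$ and for both orderings of the nodes of $B_2$ and $G_2$ \cite[Section 4.3 and Appendix C]{A}. The well-definedness of the coefficients is then derived from these rearrangements, again type by type. We proceed differently in three places.

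\begin{enumerate}[leftmargin=*]
\item To two backward steps at distinct nodes $i$ and $j$ we attach one finite set $V$. Pairing poles of $S_i^+$ shows that $|V|$ is even exactly when the first step stays among the monomials produced. Pairing poles of $S_j^-$ shows the same for the second step. This replaces the whole case analysis (Lemma~\ref{lem:back}).
\item The coefficients are treated independently of (1). Symmetry of the Cartan matrix determines them up to sign, and evaluation at $t=-1$ fixes the sign (Proposition~\ref{prop:path}).
\item For Theorem B it suffices to find \emph{some} finite set of flat monomials that contains $Y_i(z)$ and is stable under forward steps (Proposition~\ref{prop:flat}). We neither determine the exact output of the algorithm nor take a limit of operators. The simply-laced cases are treated at once. Types $F_4$ and $G_2$ still need a table, whose $56$ entries can be checked by hand.
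\end{enumerate}

Several ingredients are borrowed. The notion of regularity and the statement of Lemma~\ref{lem:back} come from \cite{A}. The cancellation of poles in pairs along strings appears in \cite{BP,FJM1,FJM2,A}. Writing a coefficient as a product over pairs of steps is familiar from \cite{N,KP}, and is used in rank two in \cite{A}; see also \cite[Theorem 6.1]{FJM1} for fermionic screenings. Our type $B$ paths are a two-parameter version of those of Mukhin and Young \cite{MY}, and a path model for type $C$ $q$-characters is given in \cite{J}. No result of \cite{A} is used in the proofs. Like \cite{A}, we identify the limit $t\to1$ by the Frenkel--Mukhin theorem (Theorem~\ref{th:FM}).

\subsubsection*{Structure of the paper}
Section~\ref{s:setup} fixes the notation. Theorem A is proved in Section~\ref{s:alg} and Theorem B in Section~\ref{s:fund}. Section~\ref{s:rem} comments on the argument, and the appendix contains the table.

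\section{The algebra $\W$ and its screening operators}\label{s:setup}

This section recalls material from \cite{FR1,BP}, in the normalization of \cite{A}, and expresses the commutator with a screening operator as a sum over poles.

\subsection{The deformed Cartan matrix}
Let $I=\{1,\dots,\ell\}$ be the set of nodes of $\g$ and $(C_{ij})$ its Cartan matrix. Let $r_i$ be the coprime positive integers with $r_iC_{ij}=r_jC_{ji}$. Put
\[
K=\Q[[h,\beta]],\qquad q=e^h,\qquad t=e^{h\beta},\qquad q_i=q^{r_i},\qquad \Gamma=q^\Z t^\Z .
\]
The elements $q,t$ are algebraically independent. We write $f\mapsto\bar f$ for the involution of $\Z[\Gamma]$ that inverts both. The deformed Cartan matrix is given by
\[
\sC_{ii}=q_it^{-1}+q_i^{-1}t,\qquad \sC_{ij}=\frac{q^{C_{ij}}-q^{-C_{ij}}}{q-q^{-1}}\quad(i\ne j).
\]
It has the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For $i\neq j$, $-\sC_{ij}$ does not involve $t$ and has nonnegative coefficients.
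\item\label{C2} $\overline{\sC_{ij}}=\sC_{ij}$, and $(q_i-q_i^{-1})\sC_{ij}$ is symmetric in $i,j$.
\item\label{C3} $\det\sC\neq0$, as one sees at $q=t=1$.
\end{enumerate}

\subsection{Monomials and fields}
A \emph{monomial} is a finite product $M=\prod Y_{i,a}^{d_{i,a}(M)}$ of commuting variables, with $i\in I$, $a\in\Gamma$ and integer exponents. We call $i$ the \emph{colour} of $Y_{i,a}$. The weight of $M$ is $\sum d_{i,a}(M)\omega_i$, and $M$ is \emph{dominant} if no exponent is negative. Put $d_i(M)=\sum_a d_{i,a}(M)\,a\in\Z[\Gamma]$, and define the monomial $A_{j,c}$, of weight $\alpha_j$, by
\begin{equation}\label{eq:A}
d_i(A_{j,c})=c\,\sC_{ij}\qquad(i\in I).
\end{equation}

The Heisenberg algebra has modes $y_i[n]$ and $a_j[n]=\sum_i\sC_{ij}(q^n,t^n)y_i[n]$ for $n\in\Z$, and shift operators $e^{\gamma Q_i}$. Its nontrivial relations are
\[
[a_i[n],y_i[-n]]=\tfrac1n(q_i^n-q_i^{-n})(t^n-t^{-n})\quad(n\ne0),\qquad [y_i[0],Q_i]=\beta r_i .
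\]
Its Fock modules are free over $K$, so commutation relations may be checked over the fraction field of $K$. Let $r=\max r_i$, and give the long roots square length $2$. Set
\begin{align*}
Y_i(z)&=t^{2(\rho^\vee,\omega_i)}q^{-2r(\rho,\omega_i)+2y_i[0]}\,\no{\exp\textstyle\sum_{n\ne0}y_i[n]z^{-n}},\\
A_i(z)&=t^2q_i^{-2}q^{2a_i[0]}\,\no{\exp\textstyle\sum_{n\ne0}a_i[n]z^{-n}} .
\end{align*}
A monomial $M$ gives the field $M(z)=\no{\prod Y_i(za)^{d_{i,a}(M)}}$, and $A_{i,c}$ gives $A_i(zc)$. The fields $M(z)$ are linearly independent, because $z^{-1}\operatorname{ad}a_i[1]$ acts on $M(z)$ by the scalar $\Delta_id_i(M)$, where
\[
\Delta_i=(q_i-q_i^{-1})(t-t^{-1}).
\]

\subsection{Screening operators}
To treat the two screening currents at the node $i$ together, we put
\[
(\sigma,\tau,Q)=(t,\,q_i^{-1},\,-Q_i/r_i)\ \text{ for }S_i^+,\qquad
(\sigma,\tau,Q)=(q_i^{-1},\,t,\,Q_i/\beta)\ \text{ for }S_i^- .
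\]
In both cases the current is
\[
S(w)=e^{Q}\,\no{\exp\sum_{n\ne0}\frac{a_i[n]\,w^{-n}}{\tau^{-n}-\tau^{n}}},
\]
and the screening operator is $S=\Res_wS(w)$. Normal ordering places $e^Q$ on the left. The space $\W$ consists of those $K$-linear combinations of normally ordered products of the $Y_i(za)^{\pm1}$ and their derivatives that commute with all $S_i^\pm$ on the vacuum Fock module $\pi_0$. Derivatives will not occur below.

We need two standard formulas \cite{FR1,BP}. First, the rule $e^Xe^Y=e^{[X,Y]}e^Ye^X$ shows that $M(z)S(w)$ and $S(w)M(z)$ are the expansions, in $w/z$ and in $z/w$ respectively, of $\cF_M(w/z)\,\no{M(z)S(w)}$, where
\[
\cF_M(x)=\prod_{b\in\Gamma}\left(\frac{1-\sigma^{-1}b/x}{1-\sigma b/x}\right)^{d_{i,b}(M)} .
\]
Second, comparing exponents gives $S(w\tau)=\sigma^{-2}\tau^{-2}\,\no{A_i(w)S(w/\tau)}$ on $\pi_0$, where the zero modes vanish.

The order of the pole of $\cF_M$ at $x\in\Gamma$ is
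\begin{equation}\label{eq:nu}
\nu(M,x)=d_{i,x/\sigma}(M)-d_{i,x\sigma}(M)=\text{the coefficient of $x$ in }(\sigma-\sigma^{-1})\,d_i(M).
\end{equation}
We write $\nu_i^\pm$ when the screening must be specified. If $\nu(M,x)=1$, we call the pair $(M,x)$ a \emph{pole} of $S$, and we put
\[
R(M,x)=\lim_{\xi\to x}(1-x/\xi)\cF_M(\xi),\qquad \Phi(M,x)=zx\,\no{M(z)S(zx)} .
\]
The function $\cF_M$ is finite at $0$ and $\infty$. So if $\nu(M,x)\le1$ for all $x$, its partial fraction decomposition gives
\begin{equation}\label{eq:comm}
[M(z),S]=-\sum_{x:\ \nu(M,x)=1}R(M,x)\,\Phi(M,x).
\end{equation}
The second formula becomes
\begin{equation}\label{eq:slide}
\Phi(MA_{i,x\tau}^{-1},\,x\tau^2)=\sigma^{-2}\,\Phi(M,x).
\end{equation}

\section{Fields of $\W$ from the algorithm}\label{s:alg}

In this section we describe the algorithm by a graph and prove Theorem A. The only facts about $\g$ that we use are \ref{C1}--\ref{C3}.

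\subsection{The algorithm and its graph}\label{ss:alg}
We draw $q^{-u}t^v$ as the point $(u,v)$ of the plane. The \emph{box} $(i,c)$ is the rectangle whose corners are the four points $cq_i^{\pm1}t^{\pm1}$. Its \emph{first} corner is the lower left one, $cq_it^{-1}=c/(\sigma\tau)$. Its \emph{last} corner is the upper right one, $c\sigma\tau$. The other two are its \emph{side} corners. The exponent of $M$ at a corner $a$ means $d_{i,a}(M)$. Thus the two variables of colour $i$ in $A_{i,c}$ sit at the first and last corners.

\begin{defi}
A monomial is \emph{regular} if all its exponents lie in $\{0,\pm1\}$ and, in every box,
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} if the first corner has exponent $1$, no corner has exponent $-1$;
\item\label{R2} if the first and last corners have the same nonzero exponent, all four corners have it.
\end{enumerate}
\end{defi}

These are the monomials called generic and regular in \cite{A}. By \ref{R1} they satisfy $\nu(M,x)\le1$ for every screening and every $x$.

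\begin{defi}
For any monomial $M$, we draw an \emph{arrow} $M\to MA_{i,c}^{-1}$ if $M$ has exponent $1$ at the first corner $a$ of the box $(i,c)$ and $0$ at the other three. Equivalently, $MA_{i,c}^{-1}$ has exponent $-1$ at the last corner and $0$ at the other three. The \emph{factor} of this arrow is
\begin{equation}\label{eq:factor}
\prod_{b\neq a}\phi_i(b/c)^{d_{i,b}(M)},\qquad
\phi_i(\xi)=\frac{(1-\xi q_it)(1-\xi q_i^{-1}t^{-1})}{(1-\xi q_it^{-1})(1-\xi q_i^{-1}t)}=\phi_i(\xi^{-1}).
\end{equation}
The factor of a path is the product of the factors of its arrows.
\end{defi}

For a dominant monomial $m$, let $\bA(m)$ be the set of ends of paths starting at $m$, including $m$ itself. The length of such a path is determined by the weight of its end, and is called the \emph{height} of that end.

The algorithm of \cite{A} lists $\bA(m)$ by increasing height, gives each monomial the factor of a path from $m$ as its coefficient, and fails if it meets a monomial that is not regular. (The admissibility condition of \cite{A} does not mention the last corner. For a regular monomial this makes no difference, by \ref{R1} and \ref{R2}.) So the algorithm works if and only if $\bA(m)$ is finite and all its elements are regular.

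\subsection{Well-definedness of the coefficients}

\begin{lem}\label{lem:phi}
Let $\xi\in\Gamma$ be none of the four elements $q_i^{\pm1}t^{\pm1}$. Then $\phi_i(\xi)\in K^\times$, and its value at $t=-1$ is a positive rational number. If $\deg_q\xi\neq\pm r_i$, its value at $t=1$ is $1$.
\end{lem}

\begin{proof}
We have $\phi_i(\xi)=\psi(\xi q_i)/\psi(\xi/q_i)$, where $\psi(\eta)=(1-\eta t)/(1-\eta/t)$. Let $\eta=q^kt^n\ne t^{\pm1}$. Up to a unit of $K$, $\psi(\eta)$ equals $(k+(n+1)\beta)/(k+(n-1)\beta)$, which is itself a unit. If $k\neq0$, then $\psi(\eta)=1$ at $t=\pm1$. If $k=0$, its value at $t=-1$ is $1$ for even $n$, and $(n+1)/(n-1)>0$ for odd $n\neq\pm1$.
\end{proof}

\begin{prop}\label{prop:path}
All paths from $m$ to a monomial $X$ have the same factor $\lambda_X\in K^\times$.
\end{prop}

\begin{proof}
For $f=\sum n_\xi\,\xi\in\Z[\Gamma]$ put $E(f)=\prod_{\xi\ne1}(1-\xi)^{n_\xi}$. Then $E$ turns sums into products, and $E(\bar f)=\pm E(f)\prod\xi^{-n_\xi}$. The last product is $1$ when $f$ is divisible by some $\Delta_i$.

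The factor \eqref{eq:factor} equals $\kappa_iE(\Delta_id_i(M)/c)$, with $\kappa_i=E(\Delta_iq_i/t)^{-1}$. By \eqref{eq:A}, a path from $m$ through the boxes $(i_1,c_1),\dots,(i_n,c_n)$ therefore has factor
\[
\prod_k\kappa_{i_k}E\big(\Delta_{i_k}d_{i_k}(m)/c_k\big)\ \prod_{l<k}E\big(\Delta_{i_k}\sC_{i_ki_l}\,c_l/c_k\big)^{-1}.
\]
By \ref{C3}, two paths from $m$ to $X$ use the same boxes up to order. By \ref{C2}, exchanging $k$ and $l$ replaces $f=\Delta_{i_k}\sC_{i_ki_l}c_l/c_k$ by $\bar f$. So the factors of the two paths agree up to sign. By Lemma~\ref{lem:phi} both are units of $K$ and are positive at $t=-1$. Hence they are equal.
\end{proof}

\subsection{Pairing the poles}
Fix a screening operator at the node $i$. Let $s\ge1$, $x'=x\tau^{2s}$, $c_k=x\tau^{2k+1}$ and $N=M\prod_{k=0}^{s-1}A_{i,c_k}^{-1}$. We call $(M,x)$ and $(N,x')$ \emph{partners} of each other if the exponents at the points $x\tau^{2k}\sigma$ (top row) and $x\tau^{2k}/\sigma$ (bottom row), $0\le k\le s$, are
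\begin{equation}\label{eq:ladder}
M:\ \begin{pmatrix}0&\cdots&0&0\\1&\cdots&1&0\end{pmatrix},\qquad\qquad
N:\ \begin{pmatrix}0&-1&\cdots&-1\\0&0&\cdots&0\end{pmatrix}.
\end{equation}
Either array implies the other. Both pairs are poles; we call $(M,x)$ \emph{positive} and $(N,x')$ \emph{negative}. The boxes $(i,c_{s-1}),\dots,(i,c_0)$, taken in this order, form a path from $M$ to $N$.

\begin{lem}\label{lem:pair}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Every pole of a regular monomial has exactly one partner.
\item For partners as above, with $\Lambda$ the factor of the path from $M$ to $N$,
\[
R(M,x)\,\Phi(M,x)+\Lambda\,R(N,x')\,\Phi(N,x')=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:nu}, the column at a pole of a regular monomial is $\binom01$ or $\binom{-1}0$. Two consecutive columns form a box. By \ref{R1} and \ref{R2}, a column $\binom01$ is followed by $\binom01$ or $\binom00$, and a column $\binom{-1}0$ is preceded by $\binom{-1}0$ or $\binom00$. Continuing to the first zero column gives one of the arrays \eqref{eq:ladder}, for a unique $s$.

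(b) Let $P$ be $M$ with the $s$ variables shown in \eqref{eq:ladder} removed. The variables of $P$ contribute $\cF_P(c_k/\tau)/\cF_P(c_k\tau)$ to the factor of the arrow at $c_k$. The other variables contribute, for each $k<l$, the term $\phi_i(c_k/(\sigma\tau c_l))$ at $c_l$ and the term $\phi_i(\sigma\tau c_l/c_k)^{-1}$ at $c_k$, and these cancel. So $\Lambda=\cF_P(x)/\cF_P(x')$. Next,
\begin{align*}
R(M,x)&=\cF_P(x)\,(1-\sigma^{-2})\prod_{k=1}^{s-1}\frac{1-\sigma^{-2}\tau^{2k}}{1-\tau^{2k}},\\
R(N,x')&=\cF_P(x')\,(1-\sigma^{2})\prod_{k=1}^{s-1}\frac{1-\sigma^{2}\tau^{-2k}}{1-\tau^{-2k}} .
\end{align*}
Hence $\Lambda R(N,x')=-\sigma^{2s}R(M,x)$, while $\Phi(N,x')=\sigma^{-2s}\Phi(M,x)$ by \eqref{eq:slide}.
\end{proof}

\subsection{The parity argument}
The partner of a positive pole in $\bA(m)$ lies in $\bA(m)$ by definition. For negative poles we need the following lemma.

\begin{lem}\label{lem:back}
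Let $m$ be dominant and $X\in\bA(m)$. Suppose that all elements of $\bA(m)$ of height at most that of $X$ are regular. Then every arrow ending at $X$ starts in $\bA(m)$.
\end{lem}

\begin{proof}
Write $\bA=\bA(m)$ and use induction on the height of $X$. No arrow ends at a dominant monomial, so let $X\neq m$. Then at least one arrow into $X$ starts in $\bA$. It therefore suffices to show, for two distinct arrows $XA_{i,c}\to X$ and $XA_{j,c'}\to X$, that
\begin{equation}\label{eq:goal}
XA_{i,c}\in\bA\iff XA_{j,c'}\in\bA .
\end{equation}
In each of the two boxes, $X$ has exponent $-1$ at the last corner and $0$ at the others.

Suppose first that $i=j$. These exponents show that the last corner of either box is not a corner of the other. The same holds for first corners, because $a\mapsto cc'/a$ exchanges the two boxes and turns last corners into first ones. So there are arrows from $XA_{i,c}A_{i,c'}$ to both $XA_{i,c}$ and $XA_{i,c'}$. If one of these two lies in $\bA$, then so does $XA_{i,c}A_{i,c'}$ by induction, and hence so does the other.

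Now let $i\ne j$. By symmetry we may assume $\deg_tc\le\deg_tc'$. For $k,l\ge0$ put
\begin{equation}\label{eq:grid}
X_{k,l}=X\prod_{n=0}^{k-1}A_{i,\,cq_i^{2n}}\prod_{n=0}^{l-1}A_{j,\,c't^{-2n}},\qquad x_k=cq_i^{2k-1},\qquad x'_l=c't^{1-2l}.
\end{equation}
Thus we undo a row of $k$ boxes of colour $i$ and a column of $l$ boxes of colour $j$. We consider the pole orders at the far ends of this row and column:
\[
f(k,l)=\nu_i^+(X_{k,l},x_k),\qquad g(k,l)=\nu_j^-(X_{k,l},x'_l).
\]

\smallskip
\emph{Step 1: separating $k$ and $l$.} By \eqref{eq:A}, the column contributes the telescoping sum $\sC_{ij}(x'_0-x'_l)$ to $(t-t^{-1})d_i(X_{k,l})$. By \eqref{eq:A} and \ref{C2}, the row contributes $\sC_{ij}(x_0-x_k)$ to $(q_j^{-1}-q_j)d_j(X_{k,l})$. Let $e(k,l)$ be the coefficient of $x_k/x'_l$ in $-\sC_{ij}$, which by \ref{C2} is also the coefficient of $x'_l/x_k$. Then \eqref{eq:nu} gives
\begin{equation}\label{eq:sep}
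f(k,l)=F(k)+e(k,l),\qquad g(k,l)=G(l)+e(k,l)
\end{equation}
for some functions $F$ and $G$ of one variable. By \ref{C1} we have $e\ge0$, and $e(0,0)=0$ because $\deg_t(x_0/x'_0)<0$. The exponents of $X$ give $f(0,0)=g(0,0)=1$, so $F(0)=G(0)=1$.

\smallskip
\emph{Step 2: the set to be counted.} Let
\[
V=\{(k,l)\in\Z_{\ge0}^2:\ X_{k,l}\in\bA,\ F(k)=G(l)=1\}.
\]
It contains $(0,0)$, and it is finite because $k+l$ is at most the height of $X$. If $X_{k,l}\in\bA$, this monomial is regular, so $f(k,l)\le1$ and $g(k,l)\le1$. By \eqref{eq:sep}, either of the conditions $F(k)=1$ and $G(l)=1$ then forces $e(k,l)=0$. Therefore
\begin{align}
V&=\{(k,l):\ X_{k,l}\in\bA,\ G(l)=1,\ (X_{k,l},x_k)\text{ is a pole of }S_i^+\}\label{eq:V1}\\
&=\{(k,l):\ X_{k,l}\in\bA,\ F(k)=1,\ (X_{k,l},x'_l)\text{ is a pole of }S_j^-\}.\label{eq:V2}
\end{align}

\smallskip
\emph{Step 3: two counts modulo $2$.} Let $(k,l)\in V$. The partner of the pole $(X_{k,l},x_k)$ of $S_i^+$ is $(X_{k',l},x_{k'})$, where $k'=k+s$ if the pole is negative and $k'=k-s$ if it is positive. We must check that $k'\ge0$ in the positive case. There $X_{k,l}$ has exponent $1$ at $x_k/t,\dots,x_{k-s+1}/t$. But its exponent at $x_0/t$ is at most $0$: this is a side corner of $(i,c)$, and no factor $A$ in \eqref{eq:grid} contains $Y_{i,x_0/t}$ to a positive power. So $s\le k$.

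If $(k,l)\ne(0,0)$, then $X_{k',l}\in\bA$. For a positive pole this holds because a path leads from $X_{k,l}$ to $X_{k',l}$. For a negative pole a path leads from $X_{k',l}$ to $X_{k,l}$, whose height is less than that of $X$, and the induction hypothesis applies. In both cases $(k',l)\in V$ by \eqref{eq:V1}. Finally, the partner of $(X,x_0)$ is $(X_{1,0},x_1)$. So taking partners splits $V$ into pairs if $X_{1,0}\in\bA$, and splits $V\setminus\{(0,0)\}$ into pairs otherwise. Hence
\[
|V|\text{ is even}\iff XA_{i,c}\in\bA .
\]

The same argument applies to $S_j^-$, with $k$ fixed and $l$ varying. It uses \eqref{eq:V2} in place of \eqref{eq:V1}, and the side corner $x'_0q_j$ of $(j,c')$ in place of $x_0/t$. It shows that $|V|$ is even if and only if $XA_{j,c'}\in\bA$. This proves \eqref{eq:goal}.
\end{proof}

\begin{example}
For $\g=\mathfrak{sl}_3$ and $m=Y_{1,t}Y_{2,q^{-1}}$, the graph consists of two paths of length four from $m$ to $X=Y_{1,q^{-4}t^3}^{-1}Y_{2,q^{-3}t^4}^{-1}$, which meet only at their ends. So the two arrows into $X$ cannot be completed to a square. Here the two pairings join the points of $V$ in the cycle $(0,0),(1,0),(1,2),(2,2),(2,1),(0,1)$.
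\end{example}

\begin{theorem}\label{th:A}
Let $m$ be a dominant regular monomial.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Every coefficient $\lambda_M$ given by the algorithm is a unit of $K$ and does not depend on the path from $m$ to $M$.
\item If the algorithm works, then $T(m)=\sum_{M\in\bA(m)}\lambda_MM(z)$ lies in $\W$. Its only dominant monomial is $m$, and $\lambda_m=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition~\ref{prop:path}. For (b), fix a screening operator $S$. By \eqref{eq:comm}, $[T(m),S]$ is the sum of $-\lambda_MR(M,x)\Phi(M,x)$ over the poles $(M,x)$ with $M\in\bA(m)$. By Lemmas~\ref{lem:pair}(a) and~\ref{lem:back}, these poles fall into pairs of partners. For each pair $\lambda_N=\Lambda\lambda_M$ by (a), so the two terms cancel by Lemma~\ref{lem:pair}(b). Every $M\ne m$ in $\bA(m)$ is the end of an arrow, so it has an exponent $-1$.
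\end{proof}

\section{The fundamental fields}\label{s:fund}

In this section we reduce Conjecture A to a condition on monomials, and then verify the condition for the nodes of Theorem B. We write $Y_{j,(u,v)}$ for $Y_{j,q^{-u}t^v}$, and likewise for $A_{j,(u,v)}$.

\subsection{The specialization $t=1$}
Let $q\in\mathbb C^\times$ not be a root of unity, and let $\mathcal Y=\Z[Y_{j,a}^{\pm1}]_{j\in I,\,a\in\mathbb C^\times}$. (The ground field used in \cite{A}, an algebraic closure of $\Q((h))$, is isomorphic to $\mathbb C$.) Define $A_{j,a}\in\mathcal Y$ as in \eqref{eq:A}, with $t=1$. Consider the $\mathcal Y$-module with generators $s_{j,a}$ and relations
\begin{equation}\label{eq:qscr}
s_{j,aq_j^2}=A_{j,aq_j}\,s_{j,a}.
\end{equation}
Let $\mathcal S_j$ be the derivation from $\mathcal Y$ to this module given by $\mathcal S_j(Y_{k,a})=\delta_{jk}Y_{j,a}s_{j,a}$.

\begin{theorem}[{\cite[Theorem 5.1 and Corollary 4.5]{FM}}]\label{th:FM}
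The $q$-characters of the finite-dimensional $U_q(\widehat\g)$-modules of type $1$ span $\bigcap_j\ker\mathcal S_j$ over $\Z$. The only dominant monomial of $\chi_q(V_{\omega_i}(a))$ is its highest monomial $Y_{i,a}$.
\end{theorem}

A nonzero combination of simple $q$-characters contains a dominant monomial, namely the highest monomial of a constituent of maximal highest weight. So $\chi_q(V_{\omega_i}(1))$ is the only element of $\bigcap_j\ker\mathcal S_j$ of the form $Y_{i,1}$ plus non-dominant monomials.

\begin{defi}
A monomial with exponents in $\{0,\pm1\}$ is \emph{flat} if any two distinct variables $Y_{j,(u,v)}$ and $Y_{j,(u',v')}$ of the same colour occurring in it satisfy:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $u\ne u'$;
\item\label{F2} if $u'=u+2r_j$, then $v'=v$ and their exponents, in this order, are not $(1,-1)$.
\end{enumerate}
A set of monomials is \emph{closed} if it contains the end of every arrow that starts in it.
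\end{defi}

In a flat monomial the occupied corners of a box lie on one horizontal line. With \ref{F2}, this shows that flat monomials are regular. To \emph{expand} a variable $Y_{j,(u,v)}$ of exponent $1$ is to multiply the monomial by $A_{j,(u+r_j,v+1)}^{-1}$. For a flat monomial this is an arrow unless $Y_{j,(u+2r_j,v)}$ also occurs, in which case we call $Y_{j,(u,v)}$ \emph{blocked}.

\begin{prop}\label{prop:flat}
If $Y_{i,(0,0)}$ lies in a finite closed set of flat monomials, then Conjecture A holds for the node $i$, with $c(q,1)=1$ for every term.
\end{prop}

\begin{proof}
The set $\bA=\bA(Y_{i,(0,0)})$ is finite and its elements are flat. So Theorem~\ref{th:A} gives a field $\sum_{M\in\bA}\lambda_MM(z)$ of the required shape. By flatness, every $b$ that contributes to a factor \eqref{eq:factor} lies off the two vertical lines through the corners of the box. Hence $\lambda_M=1$ at $t=1$, by Lemma~\ref{lem:phi}.

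Define $\spec(q^{-u}t^v)=q^u$ and $\spec(Y_{j,a})=Y_{j,\spec(a)}$. This map preserves weights and sends $A_{j,c}$ to $A_{j,\spec(c)}$. It remains to show that $\chi=\sum_{M\in\bA}\spec(M)$ equals $\chi_q(V_{\omega_i}(1))$. By \ref{F1} no variables cancel under $\spec$, so $\chi$ is $Y_{i,1}$ plus non-dominant monomials.

By \ref{F1} and \eqref{eq:nu}, the factors $Y_{j,b}^{\pm1}$ of $M$ correspond bijectively to the poles $(M,bt^{\pm1})$ of $S_j^+$. Therefore
\[
\mathcal S_j(\chi)=\sum_{(M,x)}\pm\spec(M)\,s_{j,\spec(x)},
\]
where the sum runs over the poles of $S_j^+$ with $M\in\bA$, and the sign is that of the pole. These poles fall into pairs of partners, as in the proof of Theorem~\ref{th:A}. By \eqref{eq:qscr}, $\spec(M)s_{j,\spec(x)}$ is unchanged when $(M,x)$ is replaced by $(MA_{j,x\tau}^{-1},x\tau^2)$, where $\tau=q_j^{-1}$. So partners cancel, $\mathcal S_j(\chi)=0$, and Theorem~\ref{th:FM} applies.
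\end{proof}

\subsection{Closed sets of flat monomials}

\begin{theorem}\label{th:B}
Every node listed in Theorem B satisfies the hypothesis of Proposition~\ref{prop:flat}, and hence Conjecture A.
\end{theorem}

The proof occupies the rest of this section.

\subsubsection{Types $A$, $D$ and $E$}
The listed nodes are the minuscule ones. That is, every weight $\mu=\sum\mu_k\omega_k$ in the Weyl group orbit of $\omega_i$ has all $\mu_k\in\{0,\pm1\}$. We show by induction on the height that each element of $\bA=\bA(Y_{i,(0,0)})$ has its weight in this orbit and contains at most one variable of each colour. Such monomials are flat and have bounded height, so $\bA$ is then finite.

Let $M\in\bA$ have weight $\mu$, and let $M\to N=MA_{j,c}^{-1}$ be an arrow. Then $\mu_j=1$, so $N$ has weight $s_j\mu$ and a single variable of colour $j$. The only other change is a new factor $Y_{k,c}$ for each neighbour $k$ of $j$. Since $(s_j\mu)_k=\mu_k+1$, we have $\mu_k\in\{0,-1\}$, and only the case $\mu_k=-1$ needs an argument.

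In that case $M$ contains some $Y_{k,c'q^{-1}t}^{-1}$, and $MA_{k,c'}\to M$ is an arrow. By Lemma~\ref{lem:back}, $MA_{k,c'}\in\bA$. Its part of colour $j$ is $Y_{j,cqt^{-1}}Y_{j,c'}^{-1}$, so $c'=cqt^{-1}$ by induction. Thus the new factor $Y_{k,c}$ cancels the old variable of colour $k$.

\subsubsection{Walks for types $B_\ell$ and $C_\ell$}
In both types $r_1=\dots=r_{\ell-1}$. A \emph{walk} is a sequence of integers $p=(p_0,\dots,p_\ell)$ with steps $\pm1$. Put
\[
\ve_k(p)=\tfrac12(p_{k-1}+p_{k+1})-p_k\quad(0<k<\ell),\qquad \ve_\ell(p)=p_{\ell-1}-p_\ell,
\]
\[
\Pi_n(p)=\prod_{k=1}^{\ell-1}Y_{k,(r_1p_k+n,\;p_k)}^{\ve_k(p)}\qquad(n\in\Z).
\]
If $\ve_k(p)=1$, the \emph{flip} at $k$ raises $p_k$ by $2$. It changes $\ve_k$ to $-1$, and adds $1$ to each of $\ve_{k\pm1}$ whose index is strictly between $0$ and $\ell$. Let $c=(r_1(p_k+1)+n,\ p_k+1)$. The effect on $\Pi_n(p)$ is then as follows.
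\begin{itemize}[leftmargin=*]
\item A flip at $k<\ell$ multiplies $\Pi_n(p)$ by $A_{k,c}^{-1}$ with the variables of colour $\ell$ omitted. Such variables occur only for $k=\ell-1$, and that flip changes $\ve_\ell$ from $-1$ to $1$.
\item A flip at $\ell$ multiplies $\Pi_n(p)$ by $Y_{\ell-1,c}$.
\end{itemize}
A \emph{pair} will mean two walks $(p,p')$ with $p_0=i$ and $p'_0=2\ell-i$. There are finitely many pairs, and $p_k-p'_k$ is always even. We abbreviate $\ve_k=\ve_k(p)$ and $\ve'_k=\ve_k(p')$. The \emph{initial} pair is $p_k=|k-i|$, $p'_k=2\ell-i-k$.

\subsubsection{Type $C_\ell$}
Here $r_1=1$ and $r_\ell=2$. Take the pairs with $p_k\le p'_k$ for all $k$ and $p_\ell=p'_\ell$. They satisfy $\ve_k\le\ve'_k$ whenever $p_k=p'_k$. To such a pair attach the monomial
\[
\Pi_0(p)\,\Pi_2(p')\cdot
\begin{cases}
Y_{\ell,(p_\ell,\,p_\ell)}&\text{if }(\ve_\ell,\ve'_\ell)=(1,1),\\
1&\text{if }(\ve_\ell,\ve'_\ell)=(-1,1),\\
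Y_{\ell,(p_\ell+2,\,p_\ell)}^{-1}&\text{if }(\ve_\ell,\ve'_\ell)=(-1,-1).
\end{cases}
\]
The initial pair gives $Y_{i,(0,0)}$. Two variables of colour $k<\ell$ are at horizontal distance $p'_k-p_k+2$. This is at least $4$ unless $p_k=p'_k$, and then they are at the same level with $\ve_k\le\ve'_k$. So the monomial is flat.

Expanding a variable of colour $k<\ell$ flips its walk at $k$; for $k=\ell-1$ the last factor supplies the omitted variable. The only such flip that would leave our family is that of $p$ when $p_k=p'_k$. But then $\ve_k=\ve'_k=1$, and the variable is blocked. Expanding $Y_{\ell,(v,v)}$, where $v=p_\ell$, replaces it by $Y_{\ell,(v+4,v+2)}^{-1}Y_{\ell-1,(v+1,v+1)}Y_{\ell-1,(v+3,v+1)}$, which flips both walks at $\ell$. So the set is closed.

\subsubsection{Type $B_\ell$}
Here $r_1=2$ and $r_\ell=1$. Put
\[
\Sigma_n(p)=\Pi_n(p)\,Y_{\ell,(2p_\ell+n+\ve_\ell(p),\;p_\ell)}^{\ve_\ell(p)} .
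\]
A flip at $\ell-1$ multiplies the last factor by $Y_{\ell,cq}Y_{\ell,c/q}$, which are the omitted variables. A flip at $\ell$ multiplies it by the part of colour $\ell$ of $A_{\ell,c}^{-1}$. So expanding a variable of colour $k$ in $\Sigma_n(p)$ is the flip at $k$, for every $k\le\ell$.

For $i=\ell$, take the monomials $\Sigma_{-1}(p)$ with $p_0=\ell$. They have at most one variable of each colour and form a closed set. The walk $p_k=\ell-k$ gives $Y_{\ell,(0,0)}$.

For $i<\ell$, take $\Sigma_0(p)\Sigma_{-2}(p')$ for the pairs with $p_\ell\ge p'_\ell$. The initial pair gives $Y_{i,(0,0)}$. Two variables of colour $k<\ell$ have horizontal distance congruent to $2$ modulo $4$, so it is neither $0$ nor $2r_k=4$. The two variables of colour $\ell$ are at horizontal distance
\[
2(p_\ell-p'_\ell)+2+\ve_\ell-\ve'_\ell .
\]
This is less than $4$ only if $p_\ell=p'_\ell$ and $\ve_\ell\le\ve'_\ell$. Then the two variables either cancel, or have the same level and exponent and are at distance $2$. So the monomials are flat. The only flip that would leave the family is that of $p'$ at $\ell$ when $p_\ell=p'_\ell$ and $\ve'_\ell=1$. In that case its variable is cancelled or blocked. So the set is closed.

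\subsubsection{Types $F_4$ and $G_2$}
Let $(u_0,v_0)=(18,12)$ for $F_4$ and $(12,6)$ for $G_2$. Define an involution of the group of monomials by
\[
Y_{j,(u,v)}^*=Y_{j,(u_0-u,\,v_0-v)}^{-1}.
\]
It preserves flatness. It sends $A_{j,(u,v)}$ to $A_{j,(u_0-u,v_0-v)}^{-1}$ and exchanges first and last corners. So it turns an arrow $M\to N$ into an arrow $N^*\to M^*$.

For each of the four nodes, the appendix lists the set $U$ of all elements of $\bA(Y_{i,(0,0)})$ up to a certain height. They are flat, and those of the greatest listed height are fixed by $*$. We claim that $U\cup U^*$ is closed. An arrow from an element of $U$ below that height ends in $U$. Any other element of $U\cup U^*$ is $M^*$ for some $M\in U$. An arrow $M^*\to N$ gives an arrow $N^*\to M$, so $N^*\in U$ by Lemma~\ref{lem:back}. This completes the proof of Theorem~\ref{th:B}.\qed

\section{Concluding remarks}\label{s:rem}

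The set $V$ in Lemma~\ref{lem:back} is suggested by the following heuristic, which the proof does not use. For $i\ne j$ the contraction of $S_i^+(zx_k)$ with $S_j^-(zx'_l)$ is a polynomial, and $e(k,l)$ is its order of vanishing. One therefore expects the two iterated commutators with $S_i^+$ and $S_j^-$ to have the same terms. The set $V$ indexes a family of such terms, and the two counts correspond to the two orders in which they can be cancelled.

We have not addressed Conjecture A at the remaining nodes. Already at the trivalent node of $D_4$ the algorithm meets an exponent $2$, as observed in \cite{A}. Poles of higher order then appear, and \eqref{eq:comm} no longer applies.

\appendix
\section{The monomials in types $G_2$ and $F_4$}

We write $j_{u,v}$ for $Y_{j,(u,v)}$ and $\bar j_{u,v}$ for its inverse. Rows are labelled by height. Each row is obtained from the previous one by expanding, in turn, every unblocked variable of exponent $1$. The sets $U\cup U^*$ have $7$, $15$, $26$ and $53$ elements, in agreement with the lists in \cite[Appendix A]{A}; for $G_2$ see also \cite{BP}.

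\subsection{Type $G_2$}
Here $(r_1,r_2)=(3,1)$, and the expansions are
\[
1_{u,v}\mapsto\bar1_{u+6,v+2}\,2_{u+1,v+1}\,2_{u+3,v+1}\,2_{u+5,v+1},\qquad
2_{u,v}\mapsto1_{u+1,v+1}\,\bar2_{u+2,v+2}.
\]
{\small
\[
\begin{array}{c|l|l}
&i=2&i=1\\\hline
0&2_{0,0}&1_{0,0}\\
1&1_{1,1}\bar2_{2,2}&\bar1_{6,2}2_{1,1}2_{3,1}2_{5,1}\\
2&\bar1_{7,3}2_{4,2}2_{6,2}&2_{1,1}2_{3,1}\bar2_{7,3}\\
3&2_{4,2}\bar2_{8,4}&1_{4,2}2_{1,1}\bar2_{5,3}\bar2_{7,3}\\
4&&1_{2,2}1_{4,2}\bar2_{3,3}\bar2_{5,3}\bar2_{7,3},\quad \bar1_{10,4}2_{1,1}2_{9,3}\\
5&&1_{4,2}\bar1_{8,4},\quad 1_{2,2}\bar1_{10,4}\bar2_{3,3}2_{9,3},\quad 2_{1,1}\bar2_{11,5}
\end{array}
\]}

\subsection{Type $F_4$}
Here $(r_1,r_2,r_3,r_4)=(1,1,2,2)$, and the expansions are
\begin{align*}
1_{u,v}&\mapsto\bar1_{u+2,v+2}\,2_{u+1,v+1},&
2_{u,v}&\mapsto1_{u+1,v+1}\,\bar2_{u+2,v+2}\,3_{u+1,v+1},\\
4_{u,v}&\mapsto3_{u+2,v+1}\,\bar4_{u+4,v+2},&
3_{u,v}&\mapsto2_{u+1,v+1}\,2_{u+3,v+1}\,\bar3_{u+4,v+2}\,4_{u+2,v+1}.
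\end{align*}
{\small
\[
\begin{array}{c|l}
&i=1\\\hline
0&1_{0,0}\\
1&\bar1_{2,2}2_{1,1}\\
2&\bar2_{3,3}3_{2,2}\\
3&2_{5,3}\bar3_{6,4}4_{4,3}\\
4&1_{6,4}\bar2_{7,5}4_{4,3},\quad 2_{5,3}\bar4_{8,5}\\
5&\bar1_{8,6}4_{4,3},\quad 1_{6,4}\bar2_{7,5}3_{6,4}\bar4_{8,5}\\
6&\bar1_{8,6}3_{6,4}\bar4_{8,5},\quad 1_{6,4}2_{9,5}\bar3_{10,6}\\
7&\bar1_{8,6}2_{7,5}2_{9,5}\bar3_{10,6},\quad 1_{6,4}1_{10,6}\bar2_{11,7}\\
8&\bar1_{8,6}1_{10,6}2_{7,5}\bar2_{11,7},\quad 1_{6,4}\bar1_{12,8}
\end{array}
\]
\[
\begin{array}{c|l}
&i=4\\\hline
0&4_{0,0}\\
1&3_{2,1}\bar4_{4,2}\\
2&2_{3,2}2_{5,2}\bar3_{6,3}\\
3&1_{6,3}2_{3,2}\bar2_{7,4}\\
4&1_{4,3}1_{6,3}\bar2_{5,4}\bar2_{7,4}3_{4,3},\quad \bar1_{8,5}2_{3,2}\\
5&1_{4,3}\bar1_{8,5}\bar2_{5,4}3_{4,3},\quad 1_{4,3}1_{6,3}\bar3_{8,5}4_{6,4}\\
6&\bar1_{6,5}\bar1_{8,5}3_{4,3},\quad 1_{4,3}\bar1_{8,5}2_{7,4}\bar3_{8,5}4_{6,4},\quad 1_{4,3}1_{6,3}\bar4_{10,6}\\
7&\bar1_{6,5}\bar1_{8,5}2_{5,4}2_{7,4}\bar3_{8,5}4_{6,4},\quad 1_{4,3}\bar2_{9,6}4_{6,4},\quad 1_{4,3}\bar1_{8,5}2_{7,4}\bar4_{10,6}\\
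8&\bar1_{6,5}2_{5,4}\bar2_{9,6}4_{6,4},\quad \bar1_{6,5}\bar1_{8,5}2_{5,4}2_{7,4}\bar4_{10,6},\quad 1_{4,3}\bar2_{9,6}3_{8,5}\bar4_{10,6}\\
9&\bar2_{7,6}\bar2_{9,6}3_{6,5}4_{6,4},\quad \bar1_{6,5}2_{5,4}\bar2_{9,6}3_{8,5}\bar4_{10,6},\quad 1_{4,3}2_{11,6}\bar3_{12,7}\\
10&\bar3_{10,7}4_{6,4}4_{8,6},\quad \bar2_{7,6}\bar2_{9,6}3_{6,5}3_{8,5}\bar4_{10,6},\\
&\bar1_{6,5}2_{5,4}2_{11,6}\bar3_{12,7},\quad 1_{4,3}1_{12,7}\bar2_{13,8}\\
11&4_{6,4}\bar4_{12,8},\quad 3_{8,5}\bar3_{10,7}4_{8,6}\bar4_{10,6},\quad \bar2_{7,6}2_{11,6}3_{6,5}\bar3_{12,7},\\
&\bar1_{6,5}1_{12,7}2_{5,4}\bar2_{13,8},\quad 1_{4,3}\bar1_{14,9}
\end{array}
\]}

\end{document}
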